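\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\widehat S}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\1}{{\mathbf 1}}
\let\phi=\varphi
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Rate of escape of the simple random walk\\
conditioned to avoid an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of escape of the simple random walk on~$\Z^d$, $d\ge2$, conditioned to avoid a set~$A$ which may be infinite and completely irregular. The only assumption is that the survival probability decays uniformly more slowly than for a half-space; this covers arbitrary subsets of cones narrower than a half-space. We obtain an integral test for the lower envelope of the future minimum and a law of the iterated logarithm for its upper envelope. Both are expressed through the survival probability alone.
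\\[.3cm]\textbf{Keywords:} conditioning, Doob's $h$-transform, integral test, last exit time, Alt--Caffarelli--Friedman formula
\\[.3cm]\textbf{AMS 2020 subject classifications:} 60G50, 60J45, 60F15, 31C20
\end{abstract}

\section{Introduction and main results}
\label{s_intro}
Let $\s$ be the simple random walk (SRW) on~$\Z^d$ conditioned never to hit a set~$A$. We ask how fast it goes to infinity, that is, how its future minimum
\[
M_n=\inf_{m\ge n}|\s_m|
\]
grows. Precise information is available when the obstacle is either negligible at large scales or very regular:
\begin{itemize}
\item for $d\ge3$ and $A=\emptyset$, the lower envelope of~$M$ is given by the test of Dvoretzky and Erd\H os~\cite{DE51}, and upper envelopes of future minima were studied in~\cite{KLL94};
\item for $d=2$ and $A$ a single point, $\s$ is the building block of two-dimensional random interlacements~\cite{CPV16}. Following~\cite{PRU20} and the Brownian results of~\cite{CC22}, Collin and Popov~\cite{CP23} found, for every finite~$A$, an integral test for the lower envelope of~$M$, and showed that the upper envelope is of order $\sqrt{n\ln\ln\ln n}$;
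\item for walks in cones~\cite{DW15} and diffusions in inner uniform domains~\cite{GS11}, there are sharp estimates of the killed process, which rest on the geometry of the boundary.
\end{itemize}
The case of an infinite set is raised in Section~1.1 of~\cite{CP23} and left aside there. It is not a perturbation of the finite case: the planar walk conditioned to avoid a point still hits every infinite set. In this paper we treat infinite sets, in all dimensions $d\ge 2$ and with no regularity assumption.

We now give the definitions. Let $S$ be the SRW on~$\Z^d$ and let $A\subset\Z^d\setminus\{0\}$, with $A\ne\emptyset$ if $d=2$. Sites that cannot be reached from the origin play no role, so we always assume that $\Z^d\setminus A$ is connected. Let $\tau_A=\inf\{n\ge0:S_n\in A\}$, and let
\[
u(t)=\IP_0[\tau_A>t],\qquad t\ge0,
\]
be the \emph{survival probability}. For a half-space, $u(t)$ is of order~$t^{-1/2}$.

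\begin{df}
The set $A$ is \emph{narrow} if $u>0$ and there are $\beta\in(0,\frac12)$ and $c>0$ such that
\begin{equation}
\label{eq-narrow}
u(t)\ge c\,(s/t)^{\beta}\,u(s)\qquad\text{for all }1\le s\le t .
\end{equation}
\end{df}

For a narrow set the conditioning has an unambiguous meaning.

\begin{prop}
\label{p-exist}
If $A$ is narrow, then $h(x)=\lim_{n}\IP_x[\tau_A>n]/u(n)$ exists. The function~$h$ vanishes on~$A$ and is positive and harmonic off~$A$. The laws $\IP_0[\,\cdot\mid\tau_A>n]$ converge to the law of the Markov chain~$\s$ with transition probabilities $\frac{h(y)}{2d\,h(x)}\1_{|x-y|=1}$, and all shift-invariant events of~$\s$ are trivial.
\end{prop}

The rate of escape is governed by the function
\begin{equation}
\label{eq-sigma}
\sigma(r)=\int_r^\infty \rho^{1-d}\,u(\rho^2)^2\,d\rho,\qquad r\ge1 .
\end{equation}
It is finite (for $d=2$, because $u(t)\le C/\ln t$) and decreases to zero. Here is our main result.

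\begin{theo}
\label{th-main}
Let $A$ be narrow.
\begin{itemize}
\item For every non-decreasing $\psi:\R_+\to[1,\infty)$, the probability that $M_n\le\psi(n)$ infinitely often is $0$ or~$1$ according as the series
\begin{equation}
\label{eq-test}
\sum_{n\ge1}\frac{u(n)^2}{n^{d/2}\,\sigma(\psi(n))}
\end{equation}
converges or diverges.
\item There is a constant $K=K(A)\in(0,\infty)$ such that, almost surely,
\[
\limsup_{n\to\infty}\frac{M_n}{\sqrt{n\,\ln\ln\big(1/\sigma(\sqrt n)\big)}}=K .
\]
\end{itemize}
\end{theo}

Thus, two narrow sets with comparable survival probabilities have the same lower functions, and upper envelopes of the same order, whatever their shapes. We do not determine the value of~$K$. Choosing~$\psi$ so that $\sigma(\psi(n))=\sigma(\sqrt n)\ln^b(1/\sigma(\sqrt n))$ for large~$n$, we see that~\eqref{eq-test} converges exactly when $b>1$. This gives a law that is the same for all narrow sets.

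\begin{cor}
\label{c-univ}
If $A$ is narrow then, almost surely,
\[
\limsup_{n\to\infty}\frac{\ln\big(\sigma(M_n)/\sigma(\sqrt n)\big)}{\ln\ln\big(1/\sigma(\sqrt n)\big)}=1 .
\]
\end{cor}

\subsection{Examples of narrow sets}
\label{s_examples}
Narrowness can often be checked without any knowledge of~$u$.

\begin{prop}
\label{p-cone}
Every subset of a narrow set is narrow. Moreover, $A$ is narrow if all but finitely many of its points lie in a cone $\{x:x\cdot e\ge\eps|x|\}$, where $|e|=1$ and $\eps>0$.
\end{prop}

Let us see what Theorem~\ref{th-main} says in a few cases.
\begin{itemize}
\item If $d\ge3$ and $u(\infty)>0$, then $\sigma(r)\asymp r^{2-d}$, and~\eqref{eq-test} is the Dvoretzky--Erd\H os series $\sum\psi(n)^{d-2}n^{-d/2}$.
\item If $d=2$ and $A$ is finite, then $u(t)\asymp1/\ln t$ and $\sigma(r)\asymp1/\ln r$. The series becomes $\sum\frac{\ln\psi(n)}{n\ln^2n}$, and we recover both statements of Theorem~1 of~\cite{CP23}.
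\item If $d=2$ and $u(t)\asymp t^{-\beta}$ with $0<\beta<\frac12$, the series is $\sum\psi(n)^{4\beta}n^{-1-2\beta}$. This is the Dvoretzky--Erd\H os test in ``dimension'' $2+4\beta$, even if $A$ is a fractal or a dust of isolated points.
\item Sparse planar sets give intermediate behaviours. For $A=\{(2^k,0):k\ge0\}$ we show in Section~\ref{s_lacunary} that, almost surely,
\begin{equation}
\label{eq-lacunary}
0<\limsup_{n\to\infty}\frac{\ln(\sqrt n/M_n)}{\sqrt{\ln n}\,\ln\ln n}<\infty,
\qquad
0<\limsup_{n\to\infty}\frac{M_n}{\sqrt{n\ln\ln n}}<\infty .
\end{equation}
So $M_n=n^{1/2+o(1)}$ for this set, whereas for a finite set $M_n\le n^{\delta}$ infinitely often, for every $\delta>0$.
\end{itemize}

\begin{rem}
The exponent $\frac12$ is a true threshold for the uniqueness on which our proofs rest. If $A$ is a coordinate hyperplane with the origin removed, then $u(t)\asymp t^{-1/2}$, and there are two non-proportional positive harmonic functions of linear growth, one for each side. We make no claim about sets that are not narrow.
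\end{rem}

\subsection{Method of proof}
The proof in~\cite{CP23} couples~$\s$ with a rotation-invariant diffusion. A general set has no such continuous model. It need not satisfy a pointwise boundary Harnack inequality either, since it may have deep fjords, so we work with uniform norms on balls.

In Section~\ref{s_harm} we show that, in these norms, every harmonic function vanishing on~$A$ is a multiple of~$h$ up to a small error. The tool is the formula of Alt, Caffarelli and Friedman~\cite{ACF84}, applied to the positive and negative parts of a linear combination of two such functions. Comparing the growth of subharmonic functions with disjoint supports is a classical idea, see~\cite{FH76}. In Section~\ref{s_last} we deduce two-sided estimates for last exit times from balls.

The upper envelope requires a lower bound on the probability of crossing an annulus very quickly, although nothing is known about the routes available among the obstacles. In Section~\ref{s_early} we obtain it by viewing a Laplace transform as a bounded analytic function of~$\sqrt\lambda$. Coulhon and Sikora~\cite{CS08} used a related complex-analytic device for Gaussian upper bounds. Theorem~\ref{th-main} is proved in Section~\ref{s_proof}.

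\section{Harmonic functions vanishing on $A$}
\label{s_harm}

\subsection{Notations}
The letters $c,C$ denote positive constants which may depend on~$d$ and~$A$. We freely use the standard estimates for the free walk (Gaussian bounds, exit times, Green's functions and hitting probabilities of balls), see~\cite{LL10}.

Let $B(r)=\{x\in\Z^d:|x|\le r\}$, and let $\eta_r$ be the exit time from~$B(r)$. For $r<1$ we set $\eta_r=0$ by convention. Define
\[
v_r(x)=\IP_x[\eta_r<\tau_A],\qquad H(r)=\frac1{v_r(0)},\qquad \|f\|_r=\max_{B(r+1)}|f| .
\]
The function $H$ is non-decreasing, and $H=1$ on $[0,1)$. Let $\HH(R)$ be the space of functions that vanish on~$A$ and are harmonic at each point of $B(R)\setminus A$. If $f\in\HH(R)$, then $f^+$ and~$f^-$ are subharmonic in~$B(R)$, and
\begin{equation}
\label{eq-maxpr}
|f|\le v_R\|f\|_R\ \text{ on }B(R+1);\qquad\text{in particular, } |f(0)|\le \|f\|_R/H(R).
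\end{equation}
For $r\ge1$ and $f\ge0$ subharmonic in~$B(4r)$, we have the mean value inequality
\begin{equation}
\label{eq-mean}
\|f\|_r\le Cr^{-d}\textstyle\sum_{B(4r)}f .
\end{equation}

We first translate~\eqref{eq-narrow} from time to distance. Put $\alpha=2\beta<1$.

\begin{lem}
\label{l-time}
The set $A$ is narrow with exponent~$\beta$ if and only if $H$ is finite and
\begin{equation}
\label{eq-doubling}
H(R)\le C(R/r)^\alpha H(r)\qquad\text{for all }0<r\le R .
\end{equation}
In this case $u(r^2)\asymp1/H(r)$.
\end{lem}

\begin{proof}
For $t\ge1$, let $\rho_j=2^{-j}\sqrt t$, and take the smallest $j\ge0$ with $\eta_{\rho_j}\le2^{-j}t$. On $\{\tau_A>t\}$ we have $\eta_{\rho_j}<\tau_A$. If $j\ge1$, the walk also stays in~$B(2\rho_j)$ for a time $2^{-j}t$ after~$\eta_{\rho_j}$. Therefore
\begin{equation}
\label{eq-surv1}
\IP_x[\tau_A>t]\le C\sum_{j\ge0}e^{-c2^j}v_{2^{-j}\sqrt t}(x).
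\end{equation}
Next, the Markov property at~$\eta_r$ gives, for $r,\kappa\ge1$,
\begin{equation}
\label{eq-fast}
\IP_0[\eta_{\kappa r}<\tau_A,\ \eta_{\kappa r}\le r^2]\le Ce^{-c\kappa}/H(r).
\end{equation}
Hence $u(r^2)\ge1/H(\kappa r)-Ce^{-c\kappa}/H(r)$. Under~\eqref{eq-doubling}, this bound with $\kappa$ large and~\eqref{eq-surv1} yield $u(r^2)\asymp1/H(r)$, and so~\eqref{eq-narrow}.

Conversely, take the smallest $j\ge0$ such that the walk stays in $B(2^{-j/2}r)$ up to time $4^{-j}r^2$. On $\{\eta_r<\tau_A\}$ it has not hit~$A$ by that time. If $j\ge1$, it then travels a distance $c2^{-j/2}r$ within $4^{1-j}r^2$ steps. So $1/H(r)\le C\sum_je^{-c2^j}u(4^{-j}r^2)$. Also, $u(2\kappa r^2)\le1/H(r)+Ce^{-c\kappa}u(\kappa r^2)$, because a walk that does not leave~$B(r)$ stays there during $[\kappa r^2,2\kappa r^2]$. Under~\eqref{eq-narrow}, these two bounds again give $u(r^2)\asymp1/H(r)$, and so~\eqref{eq-doubling}.
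\end{proof}

Note that~\eqref{eq-surv1} and~\eqref{eq-fast} also hold for the walk in continuous time.

\subsection{A two-phase estimate}
We use the following standard consequence of the Alt--Caffarelli--Friedman formula~\cite{ACF84}; see~\cite{V14} for the version without a continuity assumption. If $g_1,g_2$ are subharmonic $H^1$ functions in the unit ball of~$\R^d$, with $0\le g_i\le1$ and $g_1g_2=0$ a.e., then
\begin{equation}
\label{eq-ACF}
\prod_{i=1}^2\rho^{-d}\int_{|x|<\rho}|\nabla g_i|^2\,dx\le C_d\qquad\text{for }0<\rho\le\tfrac12 .
\end{equation}

\begin{lem}
\label{l-two}
There is $C_0=C_0(d)$ with the following property. For every $\kappa\ge1$ there is~$r_0$ such that, if $r_0\le r\le R\le\kappa r$ and $f_1,f_2\ge0$ are subharmonic in~$B(R)$ with $f_1f_2=0$, then
\[
\|f_1\|_r\|f_2\|_r\le C_0(r/R)^2\|f_1\|_R\|f_2\|_R .
\]
\end{lem}

\begin{proof}
We may assume that $\|f_i\|_R=1$ and $R\ge16r$. Consider a sequence of such data with $r\to\infty$ and $8r/R\to\rho\in(0,\frac12]$. It suffices to show that, along a subsequence, $\limsup\|f_1\|_r\|f_2\|_r\le C\rho^2$ with $C=C(d)$.

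By the discrete Caccioppoli inequality, the multilinear interpolations of $x\mapsto f_i(Rx/2)$ are bounded in $H^1$ of the unit ball. Along a subsequence they converge to some~$g_i$, weakly in~$H^1$ and strongly in~$L^2$. The piecewise constant interpolations have the same $L^2$ limits. Hence $0\le g_i\le1$ and $g_1g_2=0$ a.e., and summation by parts against test functions shows that $g_i$ is subharmonic.

Let $\bar g_i$ be the mean of~$g_i$ on $\{|x|<\rho\}$. Since $g_1g_2=0$, the covariance of $g_1$ and~$g_2$ on this ball is $-\bar g_1\bar g_2$. The Cauchy--Schwarz and Poincar\'e inequalities and~\eqref{eq-ACF} then give $\bar g_1\bar g_2\le C\rho^2$. Finally, $\limsup\|f_i\|_r\le C\bar g_i$ by~\eqref{eq-mean}.
\end{proof}

The next statement replaces the boundary Harnack inequality.

\begin{prop}
\label{p-key}
Let $A$ be narrow and let $\gamma\in(\alpha,1)$. There is a function $h$, vanishing on~$A$ and positive and harmonic off~$A$, such that $h(0)=1$, $\|h\|_r\asymp H(r)$, and
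\begin{equation}
\label{eq-key}
\|f-f(0)h\|_r\le C(r/R)^\gamma\|f\|_R\qquad\text{for all }1\le r\le R,\ f\in\HH(R).
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma(r,R)=\|v_R\|_rH(R)/H(r)$. By~\eqref{eq-maxpr}, $\Gamma(r,R)\ge1=\Gamma(r,r)$. Fix $\kappa=2^k$, and let $r_0\le r\le R\le\kappa r$ as in Lemma~\ref{l-two}. In the first two steps, the constants do not depend on~$\kappa$.

\emph{Step 1.} We claim that, if $f\in\HH(R)$ and $f(0)=0$, then
\begin{equation}
\label{eq-step1}
\|f\|_r\le C\,\Gamma(r,R)\,\frac rR\,\|f\|_R .
\end{equation}
We may assume that $\|f\|_R=1$ and that $R/r$ exceeds a large constant. By continuity, there is $\lambda\in\R$ such that $g=f-\lambda v_R$ satisfies $\|g^+\|_r=\|g^-\|_r$. Lemma~\ref{l-two} gives $\|g\|_r\le C(r/R)(1+|\lambda|)$. Since $g(0)=-\lambda/H(R)$, we get from~\eqref{eq-maxpr} and~\eqref{eq-doubling} that
\[
|\lambda|\le\frac{H(R)}{H(r)}\|g\|_r\le C(r/R)^{1-\alpha}(1+|\lambda|).
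\]
Thus $|\lambda|\le1$, and $\|f\|_r\le\|g\|_r+|\lambda|\,\|v_R\|_r\le(1+\Gamma(r,R))\|g\|_r$ yields~\eqref{eq-step1}.

\emph{Step 2.} The function $f_R=H(2R)v_{2R}-H(R)v_R$ belongs to~$\HH(R)$, vanishes at the origin, and satisfies $\|f_R\|_R\le CH(R)$. By~\eqref{eq-step1},
\[
\Gamma(r,2R)\le\Gamma(r,R)+\frac{\|f_R\|_r}{H(r)}\le\Gamma(r,R)\big(1+C(r/R)^{1-\alpha}\big).
\]
Taking $R=r,2r,4r,\dots$ gives a convergent product, so $\Gamma(r,\kappa r)\le C$.

\emph{Step 3.} Now choose $\kappa$ so large that~\eqref{eq-step1} gives $\|f\|_r\le\kappa^{-\gamma}\|f\|_{\kappa r}$ whenever $r\ge r_0$, $f\in\HH(\kappa r)$ and $f(0)=0$. Iterating, we obtain
\begin{equation}
\label{eq-step3}
\|f\|_r\le C(r/R)^\gamma\|f\|_R\qquad\text{for }1\le r\le R,\ f\in\HH(R),\ f(0)=0 .
\end{equation}
In particular, $\|f_R\|_r\le C(r/R)^{\gamma-\alpha}H(r)$. Summing over dyadic $R\ge r$, we see that $H(2^j)v_{2^j}$ converges to a function $h\ge0$ with $h(0)=1$ and $\|h\|_r\le CH(r)$. It vanishes on~$A$ and is harmonic off~$A$, hence positive there. By~\eqref{eq-maxpr}, we have $\|h\|_r\ge H(r)$, and also $|f(0)|\,\|h\|_R\le C\|f\|_R$ for $f\in\HH(R)$. So~\eqref{eq-key} follows from~\eqref{eq-step3} applied to $f-f(0)h$.
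\end{proof}

We fix~$\gamma$ from now on. Applying~\eqref{eq-key} to~$v_R$, and then using~\eqref{eq-surv1}, we obtain, for all $x$ and all $R,t>0$,
\begin{equation}
\label{eq-surv}
v_R(x)\le C\frac{H(|x|)}{H(R)},\qquad
\IP_x[\tau_A>t]\le C\frac{H(|x|)}{H(\sqrt t)} .
\end{equation}
The second bound holds in both discrete and continuous time.

\begin{proof}[Proof of Proposition~\ref{p-exist}]
By~\eqref{eq-key} with $R\to\infty$, a function which vanishes on~$A$, is harmonic off~$A$ and is $O(|x|^\alpha)$ must be a multiple of~$h$.

Let $P$ be the transition operator of the walk killed on~$A$; it is a self-adjoint contraction of $\ell^2(\Z^d\setminus A)$. For fixed~$x$,
\[
\IP_x[n<\tau_A\le n+2]=\sum_y(I-P^2)P^n\delta_x(y).
\]
The terms with $|y|>\sqrt n\ln n$ contribute $O(1/n)$. By the spectral theorem,
\[
\|(I-P^2)P^n\delta_x\|_{\ell^2}\le Cn^{-1}\|P^{\lfloor n/2\rfloor}\delta_x\|_{\ell^2}\le Cn^{-1-d/4}.
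\]
By the Cauchy--Schwarz inequality, the whole sum is $O(n^{-1}\ln^{d/2}n)=o(u(n))$. It follows that $u(n+1)/u(n)\to1$, and that every pointwise limit point of $\IP_\cdot[\tau_A>n]/u(n)$ is harmonic off~$A$. By~\eqref{eq-surv}, this sequence is bounded by $CH(|\cdot|)$, so it converges to~$h$. The convergence of the conditioned laws now follows from the Markov property.

Finally, if $f$ is a bounded harmonic function for~$\s$, then $fh$ is a multiple of~$h$. So $f$ is constant, and invariant events are trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-cone}]
We show that $A$ is narrow as soon as there is a non-zero subharmonic function $\phi\ge0$ on~$\Z^d$ which vanishes on~$A$ and satisfies $\|\phi\|_R\le C(R/r)^\alpha\|\phi\|_r$ for all large $r\le R$, with some $\alpha\in(0,1)$.

The quantity $m(r)=\IE_0[\phi(S_{\eta_r});\eta_r<\tau_A]$ is non-decreasing, and positive for large~$r$. Put $\Theta(r)=\|\phi\|_r/(H(r)m(r))\ge1$. Let $R=\kappa r$, with $\kappa$ fixed and $r$ large, and define
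\[
w(x)=\IE_x[\phi(S_{\eta_R});\eta_R<\tau_A]/\|\phi\|_R .
\]
Then $w\in\HH(R)$, $\|w\|_R\le1$, and $\|w\|_r\ge\|\phi\|_r/\|\phi\|_R\ge c\kappa^{-\alpha}$. For $\lambda=2\kappa^\alpha/c$, the function $g=v_R-\lambda w$ has $\|g^-\|_r\ge1$, $\|g^-\|_R\le\lambda$ and $\|g^+\|_R\le1$. Lemma~\ref{l-two} gives $\|g^+\|_r\le C\kappa^{\alpha-2}$, hence $g(0)\le C\kappa^{\alpha-2}/H(r)$. Multiplying by $\|\phi\|_R/m(R)$, we get
\[
\Theta(\kappa r)\le\lambda+C\kappa^{2\alpha-2}\,\Theta(r).
\]
For large~$\kappa$, this shows that $\Theta$ is bounded along a geometric sequence of radii. Along this sequence $H(r)\asymp\|\phi\|_r/m(r)$, and~\eqref{eq-doubling} follows because $m$ and~$H$ are monotone.

If $A$ is contained in a narrow set, we take for~$\phi$ the function~$h$ of that set. For the cone, let $f(x)=|x|^{\alpha-1}(\eps|x|-x\cdot e)$, so that $f\le0$ on the cone. We have
\[
\Delta f(x)=|x|^{\alpha-2}\Big(\eps\alpha(\alpha+d-2)+(1-\alpha)(\alpha+d-1)\frac{x\cdot e}{|x|}\Big)\ge c|x|^{\alpha-2}
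\]
if $\alpha$ is close enough to~$1$. The error made by passing to the discrete Laplacian is $O(|x|^{\alpha-4})$. So $\phi=(f-C)^+$ has the required properties for $C$ large.
\end{proof}

\section{Last exit times}
\label{s_last}
From now on $A$ is narrow, and the walks jump at the times of a Poisson process of rate one. We write $X$ for the continuous-time version of~$\s$. Probabilities of events involving~$X$ refer to the conditioned law, and $X_0=0$ unless stated otherwise.

Let $\LL=I-P$, let $P_t=e^{-t\LL}$ with kernel $p_t(x,y)$, and let $G=\int_0^\infty P_t\,dt$. Thus $\IP_x[X_t=y]=p_t(x,y)h(y)/h(x)$. Let $G_R$ be the Green's function of the walk killed on~$A$ and outside~$B(R)$. We write $\langle\cdot,\cdot\rangle$ for the scalar product in~$\ell^2$, and $|m|=\sum_ym(y)$ for a function $m\ge0$ on $\Z^d\setminus A$.

Split a time interval into three equal parts. Using~\eqref{eq-surv} and reversibility on the outer parts, and the free bound on the middle one, we get
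\begin{equation}
\label{eq-heat}
p_t(x,y)\le Ct^{-d/2}\,\frac{H(|x|)H(|y|)}{H(\sqrt t)^2},\qquad t>0 .
\end{equation}
If the walk is also killed outside~$B(R)$, the bound holds with an extra factor $e^{-ct/R^2}$. Since $\sigma(\sqrt t)=\frac12\int_t^\infty s^{-d/2}u(s)^2\,ds$, integration gives
\begin{equation}
\label{eq-tail}
\int_t^\infty p_s(x,y)\,ds\le CH(|x|)H(|y|)\,\sigma(\sqrt t),\qquad t\ge1 .
\end{equation}
In particular, $X$ is transient.

For $r\ge1$, define
\[
\ell(r)=r^{d-2}H(r)^2\sigma(r),\qquad N(r)=\ln\frac1{\sigma(r)} .
\]
One may think of~$\ell(r)$ as the number of dyadic scales that $X$ has to cross before it is unlikely to return to~$B(r)$. From~\eqref{eq-sigma} and Lemma~\ref{l-time},
\begin{equation}
\label{eq-ell}
\ell(r)\ge c,\qquad\sigma(2r)\asymp\sigma(r),\qquad N(2r)-N(r)\asymp1/\ell(r),
\end{equation}
and $\ln\ln r-C\le N(r)\le C\ln r$ for $r\ge2$. For $d\ge3$, the function~$\ell$ is bounded. Taking $t=r^2$ in~\eqref{eq-tail}, we also see that
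\begin{equation}
\label{eq-occ}
\sum_{y\in B(r)}G(x,y)\le Cr^2\ell(r)\qquad\text{for }x\in B(r).
\end{equation}

Let $T_r$ be the first jump time at which the walk lands in~$B(r)$.

\begin{lem}
\label{l-escape}
For $r\ge1$ and $R\ge2r$,
\begin{equation}
\label{eq-escape}
\sum_{y\in B(r)}\IP_y[\eta_R<T_r\wedge\tau_A]\le Cr^{d-2}\,\frac{H(r)}{H(R)}\Big(\frac1{\ell(r)}+\frac1{\ln(R/r)}\Big).
\end{equation}
Moreover, $\ln(2+\ell(r))\le CN(r)$ for large~$r$.
\end{lem}

\begin{proof}
For $2r\le R'\le R$, the Markov property and~\eqref{eq-surv} bound the left-hand side of~\eqref{eq-escape} by
\[
C\,\frac{H(R')}{H(R)}\sum_{y\in B(r)}\IP_y[\eta_{R'}<T_r].
\]
The sum concerns the free walk. It is at most $Cr^{d-2}$ if $d\ge3$, and at most $C/\ln(R'/r)$ if $d=2$. For $d\ge3$ we take $R'=2r$, and both claims follow because $\ell$ is bounded.

Let $d=2$, and let $R_1$ be the smallest radius of the form~$2^kr$ with $\|h\|_{R_1}\ge2\|h\|_r$. Then $H(R_1)\le CH(r)$. Since $h$ is subharmonic on~$\Z^2$, we have for $\rho\ge R_1$
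\[
2\|h\|_r\le\|h\|_{R_1}\le\|h\|_r+C\,\frac{\ln(R_1/r)}{\ln(\rho/r)}\,\|h\|_\rho .
\]
Thus $H(\rho)\ge cH(r)\ln(\rho/r)/\ln(R_1/r)$, and
\[
\ell(r)\asymp\int_r^\infty\frac{H(r)^2}{H(\rho)^2}\,\frac{d\rho}\rho\le C\ln(R_1/r).
\]
The choice $R'=R\wedge R_1$ proves~\eqref{eq-escape}. In the same way, stopping the walk at a fixed point of~$A$ gives $\|h\|_r\le C\frac{\ln r}{\ln\rho}\|h\|_\rho$ for $2\le r\le\rho$. Hence $\ell(r)\le C\ln r$, which implies the last claim.
\end{proof}

Let $L_r=\sup\{t:X_t\in B(r)\}$ be the last exit time from~$B(r)$. For $y\in B(r)\setminus A$, let $\nu_r(y)$ be $h(y)$ times the probability that $X$, started at~$y$, has $T_r=\infty$. The function~$\nu_r$ is supported on $\{r-1<|y|\le r\}$. The last exit decomposition reads
\begin{equation}
\label{eq-last}
h(x)\,\IP_x[L_r\in dt,\ X_{L_r-}=y]=p_t(x,y)\,\nu_r(y)\,dt,\qquad x\in B(r)\setminus A .
\end{equation}
In particular, $G\nu_r=h$ on~$B(r)$.

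\begin{lem}
\label{l-nu}
For $r\ge1$, we have $\langle\nu_r,h\rangle\asymp H(r)|\nu_r|\asymp1/\sigma(r)$.
\end{lem}

\begin{proof}
We have $\nu_r(y)\le\|h\|_R\,\IP_y[\eta_R<T_r\wedge\tau_A]$ for every $R\ge2r$. Letting $R\to\infty$ in~\eqref{eq-escape} gives $H(r)|\nu_r|\le C/\sigma(r)$. Clearly, $\langle\nu_r,h\rangle\le CH(r)|\nu_r|$. For the remaining bound, let $m=\1_{B(r)\setminus A}$. By~\eqref{eq-mean}, $\langle m,h\rangle\ge cr^dH(r)$. Since $G$ is positive definite, \eqref{eq-occ} gives
\[
cr^{2d}H(r)^2\le\langle m,G\nu_r\rangle^2\le\langle m,Gm\rangle\langle\nu_r,G\nu_r\rangle\le Cr^{d+2}\ell(r)\langle\nu_r,h\rangle .
\]
This says that $\langle\nu_r,h\rangle\ge c/\sigma(r)$.
\end{proof}

Combining~\eqref{eq-last}, \eqref{eq-tail} and Lemma~\ref{l-nu}, we obtain
\begin{equation}
\label{eq-Ltail}
\IP[L_r>t]\le C\,\frac{\sigma(\sqrt t)}{\sigma(r)}\qquad\text{for }r,t\ge1 .
\end{equation}
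The next lemma is a converse to~\eqref{eq-heat} on average. Applied to~$\nu_r$, it shows that~\eqref{eq-Ltail} is sharp for $t\ge r^2$.

\begin{lem}
\label{l-lower}
For every $b>0$ there are $\kappa>1$ and $c>0$ with the following property. Let $1\le r\le\sqrt t$, and let $m\ge0$ be supported on $B(r)\setminus A$ with $\langle m,h\rangle\ge bH(r)|m|$. Then
\begin{equation}
\label{eq-lower}
\int_t^{\kappa t}P_sm(0)\,ds\ge c\,\frac{t^{1-d/2}}{H(\sqrt t)^2}\,\langle m,h\rangle .
\end{equation}
Consequently, $\int_t^\infty P_sm(0)\,ds\ge c\,\sigma(\sqrt t)\langle m,h\rangle$.
\end{lem}

\begin{proof}
Let $R=\kappa_1\sqrt t$ with $\kappa_1$ large, and abbreviate $J=R^{2-d}H(R)^{-2}\langle m,h\rangle$. Let $\mu(x)=\IP_0[S_{\eta_R}=x,\,\eta_R<\tau_A]$, and put
\[
g=G_{2R}(0,\cdot)-G_R(0,\cdot)=G_{2R}\mu\in\HH(R).
\]
Thus $g(y)$ is the expected time spent at~$y$ between $\eta_R$ and $\eta_{2R}\wedge\tau_A$. For $|x|>R$, comparison with the free walk gives $\|G_{2R}(x,\cdot)\|_{R/2}\le CR^{2-d}$. Hence $\|g\|_{R/2}\le CR^{2-d}/H(R)$.

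Let $\chi$ be equal to~$1$ on $B(R+1)$ and to~$0$ outside~$B(2R)$, with Lipschitz constant~$C/R$. Since $h$ is harmonic off~$A$ and vanishes on~$A$,
\[
\langle h\chi,\LL(h\chi)\rangle=\frac1{4d}\sum_{|x-y|=1}h(x)h(y)(\chi(x)-\chi(y))^2\le CR^{d-2}H(R)^2 .
\]
By symmetry of the Green's functions, $g(0)=\langle\mu,G_{2R}\mu\rangle$. Therefore
\[
1=\langle\mu,h\chi\rangle^2\le g(0)\,\langle h\chi,\LL(h\chi)\rangle,
\]
so that $g(0)\ge cR^{2-d}/H(R)^2$. Now~\eqref{eq-key}, the assumption on~$m$, and~\eqref{eq-doubling} give
\[
\langle m,g\rangle\ge g(0)\langle m,h\rangle-C\Big(\frac rR\Big)^\gamma\frac{R^{2-d}}{H(R)}|m|\ge\big(c-Cb^{-1}\kappa_1^{\alpha-\gamma}\big)J .
\]

It remains to remove from $\langle m,g\rangle$ the contributions of the times outside $[t,\kappa t]$. Times before~$t$ contribute only if $\eta_R<t\wedge\tau_A$. By~\eqref{eq-fast}, this event has probability at most $Ce^{-c\kappa_1}/H(\sqrt t)$. By~\eqref{eq-maxpr} and~\eqref{eq-surv}, for $|x|>R$ we have $G_{2R}(x,\cdot)\le CR^{2-d}H(r)/H(R)$ on~$B(r)$. So these times contribute at most $Cb^{-1}\kappa_1^\alpha e^{-c\kappa_1}J$. We fix~$\kappa_1$ so that what is left is at least~$cJ$. By the version of~\eqref{eq-heat} with killing outside~$B(2R)$, times after~$\kappa t$ contribute at most
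\[
C\,\frac{H(r)|m|}{H(\sqrt t)^2}\int_{\kappa t}^\infty s^{-d/2}e^{-cs/R^2}\,ds,
\]
which is less than $cJ/2$ for large~$\kappa$. This proves~\eqref{eq-lower}. The last claim follows by summing~\eqref{eq-lower} over $t,\kappa t,\kappa^2t,\dots$
\end{proof}

\section{Early last exits}
\label{s_early}
We now estimate the probability that $L_r$ is much smaller than~$r^2$. Let $r\ge8$. For two points at distance at least~$r/4$, the free heat kernel at time~$s$ is at most $Cr^{-d}\exp(-c\min(r^2/s,r))$. Stop the walk at~$\eta_{r/2}$, and use~\eqref{eq-surv} and Lemma~\ref{l-nu}. This gives
\begin{equation}
\label{eq-Pnu}
P_s\nu_r(x)\le\frac{CH(|x|)}{r^2\ell(r)}\,e^{-c\min(r^2/s,\,r)},\qquad x\in B(r/2+1),\ s>0 .
\end{equation}
Hence, by~\eqref{eq-last},
\begin{equation}
\label{eq-earlyup}
\IP[L_r\le r^2/z]\le Ce^{-cz}/\ell(r)\qquad\text{for }1\le z\le r .
\end{equation}
We need a matching lower bound, with some control on the exit point.

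\begin{lem}
\label{l-early}
There are constants $C_1,C_2$ such that the following holds. If $r\ge8$, $z\ge2$, and $0\le m\le\nu_r$ satisfies $\langle m,h\rangle\ge\frac12\langle\nu_r,h\rangle$, then
\[
\int_0^{C_1r^2/z}P_sm(0)\,ds\ge\frac{e^{-C_2z}}{\ell(r)} .
\]
\end{lem}

\begin{proof}
For $\operatorname{Re}\zeta>\frac12$, define the analytic function
\[
F(\zeta)=\ell(r)\,\big\langle\delta_0,(\zeta^2r^{-2}+\LL)^{-1}m\big\rangle .
\]
For real~$\zeta$ we have $F(\zeta)=\ell(r)\int_0^\infty e^{-\zeta^2s/r^2}P_sm(0)\,ds$, which is decreasing in~$\zeta$. By Lemma~\ref{l-nu}, we can apply Lemma~\ref{l-lower} to~$m$ with $t=r^2$. It gives $F(1)\ge c$.

We claim that
\begin{equation}
\label{eq-Fbound}
|F(\zeta)|\le C|\zeta|^{4d}\qquad\text{for }\operatorname{Re}\zeta>\tfrac12 .
\end{equation}
Let $Q=(I+r^2\LL)^{-1}$. Its power~$Q^j$ is the average of $P_{r^2\xi}$, where $\xi$ has the Gamma law with parameter~$j$. Iterating the resolvent identity, we get
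\[
(\zeta^2r^{-2}+\LL)^{-1}=r^2\sum_{j=1}^{2d}(1-\zeta^2)^{j-1}Q^j+(1-\zeta^2)^{2d}\,Q^d(\zeta^2r^{-2}+\LL)^{-1}Q^d .
\]
By~\eqref{eq-Pnu}, $r^2\langle\delta_0,Q^jm\rangle\le C/\ell(r)$. We turn to the last term. The resolvent has norm at most~$4r^2$, because $\LL$ is self-adjoint and non-negative, and $|\zeta^2+s^2|\ge(\operatorname{Re}\zeta)^2$ for real~$s$. From~\eqref{eq-heat} and~\eqref{eq-doubling},
\[
p_{r^2\xi}(0,0)\le Cr^{-d}H(r)^{-2}\xi^{-d/2}(1+\xi^{-1}),
\]
while $p_{r^2\xi}(x,y)\le Cr^{-d}\xi^{-d/2}$ for all $x,y$. These bounds are integrable under the Gamma law with parameter~$2d$. Hence
\[
\|Q^d\delta_0\|_{\ell^2}^2\le Cr^{-d}H(r)^{-2},\qquad\|Q^dm\|_{\ell^2}^2\le Cr^{-d}|\nu_r|^2 .
\]
Since $r^{2-d}|\nu_r|/H(r)\le C/\ell(r)$, this proves~\eqref{eq-Fbound}.

So $\Phi(\zeta)=\zeta^{-4d}F(\zeta)$ is analytic in the half-plane, $|\Phi|\le C$ there, and $\Phi(1)\ge c$. In this half-plane slit along $[z,2z]$, the harmonic measure of the slit seen from the point~$1$ is at least~$c/z$. The two-constants theorem yields
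\[
c\le\Phi(1)\le C\Big(\max_{[z,2z]}\Phi/C\Big)^{c/z}.
\]
As $F$ is decreasing on the real axis, $F(z)\ge2e^{-C_2z}$ for some~$C_2$. The times $s>C_1r^2/z$ contribute to~$F(z)$ at most $e^{-C_1(z^2-1)/z}F(1)\le Ce^{-C_1z/2}$. For large~$C_1$ this is at most $e^{-C_2z}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{s_proof}
We use the following form of the second moment method, which is a consequence of the Paley--Zygmund inequality. Let $Y_i\ge0$ be integrable, with $\sum\IE Y_i=\infty$ and
\begin{equation}
\label{eq-PZ}
\IE\Big(\sum_{i\le n}Y_i\Big)^2\le C\Big(\sum_{i\le n}\IE Y_i\Big)^2\qquad\text{for large }n .
\end{equation}
Then, with positive probability, $Y_i>0$ for infinitely many~$i$.

\begin{proof}[Proof of the first statement of Theorem~\ref{th-main}]
Since $\psi$ is non-decreasing, $M_n\le\psi(n)$ i.o.\ if and only if $|\s_n|\le\psi(n)$ i.o. Since $u(2t)\asymp u(t)$, the convergence of~\eqref{eq-test} is not affected if $\psi(t)$ is replaced by $\psi(at)$, $a>0$.

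Fix a small $\theta>0$, and define $t_i$, for large~$i$, by $\sigma(\sqrt{t_i})=\theta^i$. By~\eqref{eq-ell}, $t_{i+1}\ge2t_i$. The series~\eqref{eq-test} converges if and only if $\int^\infty\frac{-d\sigma(\sqrt t)}{\sigma(\psi(t))}$ does. By monotonicity, this happens if and only if
\[
\sum_i\eps_i<\infty,\qquad\text{where }\eps_i=\frac{\theta^i}{\sigma(\psi(t_i))} .
\]

Assume that $\sum\eps_i<\infty$. By~\eqref{eq-Ltail}, $\IP[L_{\psi(t_{i+1})}\ge t_i]\le C\eps_{i+1}/\theta$. The Borel--Cantelli lemma shows that $|X_t|>\psi(t)$ eventually. We apply this to $\psi(2t)$ and use the law of large numbers for the jump times. It follows that $|\s_n|>\psi(n)$ eventually.

Assume now that $\sum\eps_i=\infty$. Let $r_i=\psi(t_i)\wedge\sqrt{t_i}$ and $\eps_i'=\theta^i/\sigma(r_i)=\eps_i\wedge1$, so that $\sum\eps'_i=\infty$. Define
\[
Y_i=\frac1{r_i^2\ell(r_i)}\int_{t_i}^{t_{i+1}}\1\{X_s\in B(r_i)\}\,ds .
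\]
The expectation of the integral is $\int_{t_i}^{t_{i+1}}P_sm(0)\,ds$, with $m=h\1_{B(r_i)}$. By~\eqref{eq-mean}, $|m|\asymp r_i^dH(r_i)$. By the Cauchy--Schwarz inequality, $\langle m,h\rangle\ge cH(r_i)|m|$. So Lemma~\ref{l-lower} and~\eqref{eq-tail} bound this expectation from below by $(c\theta^i-C\theta^{i+1})r_i^dH(r_i)^2$, and from above by $C\theta^ir_i^dH(r_i)^2$. If $\theta$ is small enough, we get $\IE Y_i\asymp\eps'_i$.

Next, by~\eqref{eq-tail} and~\eqref{eq-occ},
\[
\IE Y_i^2\le\frac2{(r_i^2\ell(r_i))^2}\int_{t_i}^\infty\sum_{y,y'\in B(r_i)}p_s(0,y)G(y,y')h(y')\,ds\le C\eps_i' .
\]
If $j\ge i+2$, the time intervals defining $Y_i$ and~$Y_j$ are at distance at least~$t_j/2$. Using~\eqref{eq-tail} twice, we obtain
\[
\IE[Y_iY_j]\le C\,\frac{r_i^dH(r_i)^2\theta^i}{r_i^2\ell(r_i)}\cdot\frac{r_j^dH(r_j)^2\theta^j}{r_j^2\ell(r_j)}=C\eps_i'\eps_j' .
\]
For $j=i+1$ we use $2Y_iY_j\le Y_i^2+Y_j^2$. So~\eqref{eq-PZ} holds, and with positive probability $|X_t|\le\psi(t)$ for an unbounded set of times.

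We apply this to $\psi(t/4)$. With positive probability, $|\s_n|\le\psi(n/2)$ i.o. This event is contained in the shift-invariant event
\[
\bigcap_{k\ge0}\big\{|\s_n|\le\psi(n-k)\text{ i.o.}\big\},
\]
which therefore has probability one by Proposition~\ref{p-exist}.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{th-main}]
The normalization $b(t)=\sqrt{t\ln N(\sqrt t)}$ satisfies $b(t')\sim b(t)$ when $t'\sim t$, by~\eqref{eq-ell}. So the upper limit is shift-invariant, hence a.s.\ constant, and it is the same for~$\s$ and for~$X$. We write $M_t=\inf_{s\ge t}|X_s|$; then $M_t>r$ if and only if $L_r\le t$.

Let $r_k=2^k$, $N_k=N(r_k)$, $\ell_k=\ell(r_k)$ and $q_k=1/(N_k\ell_k)$. All indices below are large. By~\eqref{eq-ell},
\begin{equation}
\label{eq-sums}
\sum_k\frac1{N_k^2\ell_k}<\infty,\qquad\sum_{k\le n}q_k\asymp\ln N_n .
\end{equation}

\emph{Upper bound.} Apply~\eqref{eq-earlyup} with $z=C\ln N_k$. By~\eqref{eq-sums} and the Borel--Cantelli lemma, a.s.\ $L_{r_k}>cr_k^2/\ln N_k$ eventually. Hence $M_t^2\le Ct\ln N(M_t)$ for large~$t$. Since $N(a\sqrt t)\le N(\sqrt t)+C\ln a$ for $a\ge2$, this implies $M_t\le Cb(t)$. So $K<\infty$.

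\emph{Lower bound.} Let $z_k=(\ln N_k)/(2C_2)$ and $s_k=C_1r_k^2/z_k$. It suffices to show that, with positive probability, $L_{r_k}\le s_k$ for infinitely many~$k$. Indeed, in that case $M_{s_k}>r_k\ge cb(s_k)$.

We apply the second moment method with weights that flatten the law of the exit point. Put
\[
a_k(y)=\int_0^{s_k}p_s(0,y)\,ds,\qquad\bar a_k=\frac{r_k^{2-d}}{N_kH(r_k)},\qquad U_k=\{y:a_k(y)\ge\bar a_k\}.
\]
By Lemma~\ref{l-nu}, $\bar a_k|\nu_{r_k}|\le Cq_k<e^{-C_2z_k}/\ell_k$. So the conclusion of Lemma~\ref{l-early} fails for the restriction of~$\nu_{r_k}$ to the complement of~$U_k$. It follows that $U_k$ carries at least half of $\langle\nu_{r_k},h\rangle$, and therefore $|\nu_{r_k}\1_{U_k}|\asymp|\nu_{r_k}|$. Let $w_k=\bar a_k/a_k$ on~$U_k$ and $w_k=0$ elsewhere, and define
\[
W_k=\1\{L_{r_k}\le s_k\}\,w_k(X_{L_{r_k}-})\in[0,1].
\]
By~\eqref{eq-last}, $\IE W_k=\bar a_k|\nu_{r_k}\1_{U_k}|\asymp q_k$.

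To estimate correlations, we first show that the starting point matters little. Let
\[
f_j=\int_0^{s_j}P_s(w_j\nu_{r_j})\,ds,
\]
so that $f_j(x)=h(x)\IE_xW_j$ on $B(r_j)\setminus A$. Let $\rho=r_j/N_j$. By~\eqref{eq-Pnu}, we have $\|f_j\|_\rho\le CH(\rho)/\ell_j$ and, on~$B(\rho)\setminus A$,
\[
0\le-\LL f_j=P_{s_j}(w_j\nu_{r_j})\le\frac{CH(\rho)}{r_j^2\ell_j} .
\]
Let $\tilde f(x)=\IE_x[f_j(S_{\eta_\rho});\eta_\rho<\tau_A]$. Then $\tilde f\in\HH(\rho)$ and $\tilde f\ge f_j$. By~\eqref{eq-surv} and~\eqref{eq-doubling},
\[
\IE_0[\eta_\rho\wedge\tau_A]\le\int_0^{\rho^2}\IP_0[\tau_A>t]\,dt+C\rho^2\,\IP_0[\tau_A>\rho^2]\le\frac{C\rho^2}{H(\rho)} .
\]
Hence $\tilde f(0)\le f_j(0)+C/(N_j^2\ell_j)\le Cq_j$. Now let $R_j=\rho N_j^{-1/(\gamma-\alpha)}$. From~\eqref{eq-key} and~\eqref{eq-doubling},
\begin{equation}
\label{eq-fj}
\|f_j\|_{R_j}\le CH(R_j)\tilde f(0)+C\Big(\frac{R_j}\rho\Big)^\gamma\frac{H(\rho)}{\ell_j}\le CH(R_j)\,q_j .
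\end{equation}

Let $j-k\ge C_3\ln N_j$, with $C_3$ so large that $\ln(R_j/r_k)\ge(j-k)/2$. Decompose the path at~$L_{r_k}$, and then at its next exit from~$B(R_j)$. Restarting the clock at this second time can only increase~$W_j$. Since $a_kw_k\le\bar a_k$, we get from~\eqref{eq-escape} and~\eqref{eq-fj} that
\begin{align*}
\IE[W_kW_j]&\le\bar a_k\sum_{y\in B(r_k)}\IP_y[\eta_{R_j}<T_{r_k}\wedge\tau_A]\,\|f_j\|_{R_j}\\
&\le Cq_kq_j\Big(1+\frac{\ell_k}{j-k}\Big).
\end{align*}

It remains to sum over $k\le j\le n$. There are three kinds of pairs.
\begin{itemize}
\item If $j-k<C_3\ln N_j$, we use $\IE[W_kW_j]\le Cq_j$. These pairs contribute at most $C\ln N_n\sum_{j\le n}q_j$.
\item The remaining pairs with $j-k>\ell_k$ contribute at most $C(\sum_{j\le n}q_j)^2$.
\item If $0<j-k\le\ell_k$, then $\ell_j\ge c\ell_k$. This is clear for $d\ge3$, so let $d=2$. For $j-k\le c\ell_k$ we have $\sigma(r_k)-\sigma(r_j)\le C(j-k)\sigma(r_k)/\ell_k\le\sigma(r_k)/2$, whence $\ell_j\ge\ell_k/2$. We use this bound only in the range $j-k\le c\ell_k$, since the other pairs satisfy $\ell_k/(j-k)\le C$ and are covered by the previous estimate. For fixed~$k$, the last claim of Lemma~\ref{l-escape} gives
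\[
\sum_{0<j-k\le c\ell_k}\frac{q_j\ell_k}{j-k}\le\frac{C\ln(2+\ell_k)}{N_k}\le C .
\]
So the pairs in this range contribute at most $C\sum_{k\le n}q_k$.
\end{itemize}
By~\eqref{eq-sums}, the total is at most $C(\sum_{k\le n}q_k)^2$. Thus~\eqref{eq-PZ} holds for~$(W_k)$, and $K>0$.
\end{proof}

\subsection{The lacunary example}
\label{s_lacunary}
We finish by proving~\eqref{eq-lacunary}. The set $A=\{(2^j,0):j\ge0\}$ is narrow by Proposition~\ref{p-cone}. Let $\rho_k=3\cdot2^k$ and $m=\lfloor\eps\sqrt k\rfloor$, with $k$ large. Start the free walk at an exit point of~$B(\rho_k)$, and run it until it leaves $B(\rho_{k+m})$.

With probability close to~$\frac12$ it avoids $B(\rho_{k-m})$. Each of the $O(m)$ points of~$A$ in the annulus between these two balls is hit with probability at most $Cm/k$, by the standard estimates for the Green's function. So, for small~$\eps$, the walk avoids~$A$ with probability at least~$\frac13$. On the other hand, each point $(2^j,0)$ with $k+2\le j\le k+m/2$ is hit with probability at least $cm/k$, and any two of them are both hit with probability at most $C(m/k)^2$. By the second moment method, the walk hits~$A$ with probability bounded away from zero.

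Thus $1+c\le H(\rho_{k+m})/H(\rho_k)\le3$. It follows that $\sigma(r)\asymp\sqrt{\ln r}/H(r)^2$, and that
\[
N(R)-N(r)\asymp\sqrt{\ln R}-\sqrt{\ln r}
\]
whenever $r$ and the right-hand side are large. In particular, $\ln N(\sqrt n)\asymp\ln\ln n$. The two claims in~\eqref{eq-lacunary} now follow from Corollary~\ref{c-univ} and from the second statement of Theorem~\ref{th-main}, respectively.

\end{document}
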